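# The Exact Size of Structural Break Tests Under Nonstationary Volatility

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the variance of the data changes over time, the null limits of the sup-LM (sup-Wald), OLS-CUSUM and rescaled range statistics depend on the entire variance profile. We find the exact supremum of their rejection probabilities over all profiles. The result holds for every critical value and any number of coefficients that share the profile. For the sup-LM test, the least favorable case is a short burst of variance at the trimming point. For the CUSUM and rescaled range tests, it is a single variance break, and this remains true under any bound on the ratio of peak to average variance. The extremal laws are pivotal, so their quantiles are the smallest critical values that are valid under arbitrary nonstationary volatility. With one coefficient, the nominal 5% sup-LM test with 15% trimming has asymptotic size 0.51, and the CUSUM test has size 0.35. The latter falls to 0.12 if the variance never exceeds twice its average.

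**JEL Classification:** C12, C22, C52.

**Keywords:** CUSUM, Least favorable distribution, Log-concavity, Nonstationary volatility, Rescaled range, Structural change.

## 1 Introduction

The most common tests for a break at an unknown date are suprema of a partial sum process of residuals. Leading examples are the sup-LM and sup-Wald tests of Andrews (1993) and the OLS-CUSUM test of Ploberger and Krämer (1992). The rescaled range [Hurst (1951), Lo (1991)] is a functional of the same process. Tabulated critical values treat this process as a Brownian bridge, which requires the variance to accumulate at a constant rate.

If the variance changes, the limit is instead $W(\eta(r))-rW(1)$, where $W$ is a Wiener process and $\eta$ is the variance profile. The resulting size distortions are well documented [see, e.g., Hansen (2000), Pitarakis (2004), Cavaliere and Taylor (2005), Xu (2015), Górecki, Horváth and Kokoszka (2018) and Cai and Zhou (2026)]. The literature has responded in three ways:

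- estimating the profile or bootstrapping [Hansen (2000), Zhou (2013), Xu (2015), Górecki et al. (2018)];
- modeling the variance breaks jointly with the coefficient breaks [Perron, Yamamoto and Zhou (2020)];
- changing the statistic so that its limit is pivotal [Heinrichs and Mies (2026)].

This work leaves a basic question about the original tests unanswered. How large can the null rejection probability be, and which profile makes it largest? As far as we know, the evidence consists of limit laws and simulations for selected profiles. For Student's $t$-test the corresponding question was answered by Bakirov and Székely (2006), and their theorem underlies the method of Ibragimov and Müller (2010). That argument concerns one quadratic form in Gaussian variables and does not apply to a boundary crossing probability.

We answer the question for the three tests above. For the sup-LM test with trimming $a$, the extremal law is that of
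$$\frac{1}{a(1-a)}\sup_{0\le u\le 1}|W(u)-aW(1)|^2 .$$
For the CUSUM and rescaled range tests, suppose that the variance is at most $\kappa$ times its average. The extremal laws are then those of the supremum and the range of $W(u)-uW(1)/\kappa$. These two tests are also never asymptotically conservative. All bounds are sharp at every level, and they require no smoothness of the profile.

The proofs use cumulative variance as the clock. On that clock the noise is a fixed Wiener process, and the unknown profile enters linearly, as a monotone multiple of $W(1)$. A theorem of Ball (1988), which extends one of Busemann (1949), then reduces the problem to step functions. This use of Ball's theorem is close to the convexity results for shadow systems in Campi and Gronchi (2006) and Cordero-Erausquin, Fradelizi, Paouris and Pivovarov (2015). It remains to compare the possible locations of the step. We do this by a rearrangement inequality for the sup-LM test and by a first-passage decomposition for the CUSUM test.

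Section 2 sets out the model. Section 3 gives the extremal inequalities, and Section 4 derives the asymptotic size of the tests. Section 5 reports closed forms and numerical values, and Section 6 concludes. All proofs are in the Appendix.

## 2 Testing for Structural Change in the Linear Regression Model

Let
$$y_t=x_t'\beta_t+e_t,\qquad t=1,\ldots,T,$$
with $x_t\in\mathbb R^p$. The null hypothesis is $\beta_t=\beta_0$ for all $t$. The tests look for changes in the coefficients of $q\le p$ regressors $z_t=Rx_t$, where $R$ is a selection matrix. With $\hat e_t$ the full-sample OLS residuals, define
$$S_T(r)=\hat\Omega^{-1/2}\,T^{-1/2}\sum_{t=1}^{\lfloor Tr\rfloor}z_t\hat e_t,\qquad 0\le r\le1 .$$
Here $\hat\Omega$ is a full-sample estimator of the long-run variance of $z_te_t$.

We write $|\cdot|$ for the Euclidean norm. For a path $f$, put
$$\|f\|=\sup_r|f(r)|,\qquad \operatorname{diam}f=\sup_{r,r'}|f(r)-f(r')|.$$
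For a trimming fraction $a\in(0,1/2)$, the statistics are
$$LM_T=\sup_{a\le r\le1-a}\frac{|S_T(r)|^2}{r(1-r)},\qquad CS_T=\|S_T\|,\qquad RS_T=\operatorname{diam}S_T .$$

A *variance profile* is a continuous nondecreasing function $\eta$ on $[0,1]$ with $\eta(0)=0$ and $\eta(1)=1$. Let $\mathcal H_\infty$ be the set of all profiles. For $1<\kappa<\infty$, let $\mathcal H_\kappa$ be the set of profiles with
$$\eta(r')-\eta(r)\le\kappa(r'-r)\quad\text{for all }r<r'.$$
A local variance $\sigma^2(\cdot)$ has profile $\eta(r)=\int_0^r\sigma^2/\int_0^1\sigma^2$. Thus $\kappa$ bounds the ratio of peak to average variance.

The following conditions are imposed under the null hypothesis.

**Assumption 2.1.** $T^{-1}\sum_{t\le\lfloor Tr\rfloor}x_tx_t'\overset{\mathbb P}{\to}rQ$ uniformly in $r$, $T^{-1/2}\sum_{t\le T}x_te_t=O_{\mathbb P}(1)$, and $\hat\Omega\overset{\mathbb P}{\to}\Omega$. The matrices $Q$ and $\Omega$ are positive definite.

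**Assumption 2.2.** Let $\kappa\in(1,\infty]$. On a suitable probability space there are standard $q$-dimensional Wiener processes $W_T$ and profiles $\eta_T\in\mathcal H_\kappa$, independent of $W_T$, such that
$$\sup_{0\le r\le1}\Big|\Omega^{-1/2}T^{-1/2}\sum_{t=1}^{\lfloor Tr\rfloor}z_te_t-W_T(\eta_T(r))\Big|\overset{\mathbb P}{\to}0 .$$

Assumption 2.2 is a functional central limit theorem on the variance clock. It covers the usual specification $e_t=\sigma(t/T)\varepsilon_t$ with $(x_t,\varepsilon_t)$ stationary and weakly dependent. The profiles may be random, and they need not converge. For $q>1$, the $q$ scores must share one profile, a restriction that Corollary 3.1 removes for the maximum norm.

Under these assumptions, the sup-Wald statistic based on the same $\hat\Omega$ differs from $LM_T$ by $o_{\mathbb P}(1)$. Our results for $LM_T$ therefore apply to it as well.

## 3 The Least Favorable Variance Profile

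Let $W$ be a standard $q$-dimensional Wiener process and $N=W(1)$. Let $B(u)=W(u)-uN$ be the Brownian bridge, which is independent of $N$. Define
$$B_\eta(r)=W(\eta(r))-rN,\qquad M_a=\sup_{0\le u\le1}|W(u)-aN|,\qquad Y_\kappa(u)=W(u)-\frac{u}{\kappa}N,$$
with $Y_\infty=W$.

We begin with trimmed and weighted suprema.

**Theorem 3.1.** *Let $q\ge1$ and $0\le a<1/2$. Let $g$ be continuous on $[a,1-a]$ with $g(r)\ge g(a)>0$. Then, for every $c>0$,*
$$\sup_{\eta\in\mathcal H_\infty}\mathbb P\Big(\sup_{a\le r\le1-a}\frac{|B_\eta(r)|}{g(r)}>c\Big)=\mathbb P\big(M_a>c\,g(a)\big).$$
*The supremum is approached, as $\varepsilon\downarrow0$, by the profiles*
$$\eta_\varepsilon(r)=\varepsilon r+(1-\varepsilon)\min\{(r-a)_+/\varepsilon,\,1\}.\tag{3.1}$$

The choice $g(r)=\sqrt{r(1-r)}$ gives the sup-LM test. The profiles (3.1) place almost all of the variance just after the first admissible break date. They are least favorable for every $c$ and $q$ at once.

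The profiles (3.1) are extreme, and one may prefer to limit the variation in volatility. For the unweighted statistics, the problem has an exact solution under every such limit $\kappa$.

**Theorem 3.2.** *Let $q\ge1$ and $\kappa\in(1,\infty]$, and let $\Psi$ be $\|\cdot\|$ or $\operatorname{diam}$. Then, for every $\eta\in\mathcal H_\kappa$ and every $c>0$,*
$$\mathbb P(\Psi(B)>c)\le\mathbb P(\Psi(B_\eta)>c)\le\mathbb P(\Psi(Y_\kappa)>c).\tag{3.2}$$
*The lower bound is attained by $\eta(r)=r$. For $\kappa<\infty$ the upper bound is attained by $\eta(r)=\min\{\kappa r,1\}$. For $\kappa=\infty$ it is approached by these profiles as $\kappa\to\infty$.*

Hence no pattern of trends, cycles or multiple shifts in the variance is worse than a single break with the same peak-to-average ratio. With $q=1$ and $\kappa=\infty$, the CUSUM limit always lies between Kolmogorov's law and the law of $\|W\|$. The rescaled range limit always lies between the law of the range of a bridge and that of the range of $W$.

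If the Euclidean norm is replaced by the maximum over coordinates, as in the double maximum test [see Hjort and Koning (2002)], the covariance matrix may vary in any way.

**Corollary 3.1.** *Let $X=(X_1,\ldots,X_q)$ be a centered Gaussian process. Suppose each $X_i$ is distributed as a scalar Wiener process time-changed by some $\eta_i\in\mathcal H_\kappa$. Then, with $Y_\kappa$ one-dimensional,*
$$\mathbb P\Big(\max_{i\le q}\ \sup_{0\le r\le1}|X_i(r)-rX_i(1)|>c\Big)\le1-\mathbb P(\|Y_\kappa\|\le c)^q .$$
*The right side is the supremum over all such $X$.*

This includes $X(r)=\int_0^r\Sigma(u)\,dW(u)$ for any deterministic matrix function with $\int_0^1\Sigma\Sigma'=I_q$.

## 4 Asymptotic Size of the Tests

The inequalities of Section 3 hold for all profiles simultaneously. They therefore apply along arbitrary sequences $\eta_T$.

**Theorem 4.1.** *Let Assumptions 2.1–2.2 hold, and let $w,c>0$.*

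*(i) For the sup-LM test,*
$$\limsup_{T\to\infty}\mathbb P(LM_T>w)\le\mathbb P\big(M_a^2>a(1-a)w\big).$$

*(ii) For $\Psi(S_T)=CS_T$ and for $\Psi(S_T)=RS_T$,*
$$\mathbb P(\Psi(B)>c)\le\liminf_{T\to\infty}\mathbb P(\Psi(S_T)>c)\le\limsup_{T\to\infty}\mathbb P(\Psi(S_T)>c)\le\mathbb P(\Psi(Y_\kappa)>c).$$

*(iii) The upper bound in (i) is sharp for $\kappa=\infty$, and the upper bound in (ii) is sharp for every $\kappa$. Each is approached by regressions with independent Gaussian errors whose variance is positive and piecewise constant. Two variance breaks suffice in (i), and one suffices in (ii).*

Additional comments:

1. Under arbitrary profiles, the smallest valid level-$\alpha$ critical value for $LM_T$ is the $(1-\alpha)$ quantile of $M_a^2/\{a(1-a)\}$. Over $\mathcal H_\kappa$, the smallest valid critical values for $CS_T$ and $RS_T$ are the quantiles of $\|Y_\kappa\|$ and $\operatorname{diam}Y_\kappa$. None of these requires an estimate of the profile.

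2. By part (ii), a change in variance cannot make the CUSUM or rescaled range test asymptotically conservative. This is the opposite of what Bakirov and Székely (2006) found for Student's test at conventional levels.

3. Replacing a critical value by a larger constant costs local power. When the profile can be estimated well, the methods cited in Section 1 may be preferable. Our bounds show which rejections by the standard tests cannot be explained by any variance profile in the class.

## 5 Sizes and Critical Values

For one coefficient the extremal laws are explicit. Let $\Phi$ be the standard normal distribution function and $\bar\Phi=1-\Phi$.

**Proposition 5.1.** *Let $q=1$ and $c>0$.*

*(i) For $0\le a<1/2$ and $x=c/(1-a)$,*
$$\mathbb P(M_a>c)=\frac{4(1-a)}{1-2a}\sum_{k\ge0}\Big[\bar\Phi\big(\{4k(1-a)+1\}x\big)-\bar\Phi\big(\{4k(1-a)+3-4a\}x\big)\Big].$$

*(ii) For $\theta=1-1/\kappa\in(0,1]$,*
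$$\mathbb P(\|Y_\kappa\|\le c)=\sum_{k\in\mathbb Z}(-1)^ke^{-2k^2c^2(1-\theta^2)}\Big[\Phi\Big(\frac{c(1-2k\theta^2)}{\theta}\Big)-\Phi\Big(-\frac{c(1+2k\theta^2)}{\theta}\Big)\Big].$$

For the rescaled range with $\kappa=\infty$ we use the formula of Feller (1951),
$$\mathbb P(\operatorname{diam}W>c)=8\sum_{k\ge1}(-1)^{k-1}k\,\bar\Phi(kc).$$
Table 1 evaluates these series. The conventional sup-LM critical values are those of Andrews (1993).

**Table 1.** Asymptotic size of nominal 5% tests, $q=1$.

| Test | Class of profiles | Conventional critical value | Size | Smallest valid critical value |
|---|---|---|---|---|
| sup-LM, $a=0.25$ | all | 7.93 | 0.31 | 17.2 |
| sup-LM, $a=0.15$ | all | 8.85 | 0.51 | 30.4 |
| sup-LM, $a=0.05$ | all | 9.84 | 0.90 | 97.2 |
| CUSUM | $\kappa=1.5$ | 1.358 | 0.075 | 1.44 |
| CUSUM | $\kappa=2$ | 1.358 | 0.12 | 1.56 |
| CUSUM | $\kappa=4$ | 1.358 | 0.23 | 1.86 |
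| CUSUM | all | 1.358 | 0.35 | 2.24 |
| Rescaled range | all | 1.747 | 0.32 | 2.50 |

The size of the sup-LM test rises quickly as the trimming shrinks. The CUSUM test is much less exposed. If the variance stays below twice its average, raising its critical value by 15% restores validity.

## 6 Conclusions

We have determined the least favorable variance profiles, the exact asymptotic sizes and the smallest valid critical values of the sup-LM, CUSUM and rescaled range tests. The results assume stable regressor moments, a full-sample variance estimator, and volatility that is independent of the limiting noise.

Three extensions remain open:

- statistics studentized separately on each side of the candidate break;
- the Euclidean norm when the covariance matrix changes non-proportionally;
- the exact size of the sup-LM test over $\mathcal H_\kappa$ for finite $\kappa$, for which Theorem 4.1(i) gives only an upper bound.

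## Appendix: Mathematical Proofs

We identify a path with its image. For a bounded set $A\subset\mathbb R^q$, $\Psi(A)$ denotes either $\sup_{y\in A}|y|$ or the diameter of $A\cup\{0\}$. Including the origin is harmless, because $B$, $B_\eta$ and $Y_\kappa$ all start at $0$ on $[0,1]$.

We use the following published results.

- **Prékopa (1973).** Gaussian measures are log-concave. In particular, the Gaussian measure of a translate of a convex set is a log-concave function of the translation.
- **Anderson (1955).** A centered Gaussian measure gives a symmetric convex set at least as much mass as it gives any translate of that set.
- **Ball (1988, Theorem 5).** If $f:\mathbb R^n\to[0,\infty)$ is even and log-concave, $0<\int f<\infty$ and $q\ge1$, then $x\mapsto\big(\int_0^\infty t^{q-1}f(tx)\,dt\big)^{-1/q}$ is a norm. See also Cordero-Erausquin et al. (2015, Theorem 3.1).
- **Royen (2014).** For a centered Gaussian measure $\mu$ and closed symmetric convex sets $K$ and $L$, we have $\mu(K\cap L)\ge\mu(K)\mu(L)$.

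Let $Y$ be a centered Gaussian process with continuous paths. Then $c\mapsto\mathbb P(\Psi(Y)\le c)$ is positive and log-concave on $(0,\infty)$, and hence continuous there. We use this without further comment.

### A.1 Proof of Theorem 3.1

The proof rests on three lemmas.

**Lemma A.1.** *Let $Z_1,\ldots,Z_n$ be jointly Gaussian vectors in $\mathbb R^q$. Suppose $(OZ_j)_j$ has the law of $(Z_j)_j$ for every orthogonal matrix $O$. Let $\xi\sim\mathcal N(0,I_q)$ be independent of $(Z_j)_j$, and put*
$$P(h)=\mathbb P\big(\Psi(\{Z_j+h_j\xi:j\le n\})\le c\big),\qquad h\in\mathbb R^n .$$
*Then $P^{-1/q}$ is convex. In particular, on a polytope $P$ attains its minimum at a vertex.*

*Proof.* Fix a unit vector $\mathbf e\in\mathbb R^q$. For $(t,y)\in\mathbb R\times\mathbb R^n$ define
$$f(t,y)=e^{-t^2/2}\,\mathbb P\big(\Psi(\{Z_j+y_j\mathbf e:j\le n\})\le c\big).$$
The set $\{\Psi\le c\}\subset(\mathbb R^q)^n$ is convex and symmetric, so $f$ is log-concave and even. It is positive near the origin. It is integrable because, given $Z$, the event confines each $y_j$ to an interval of length at most $2c$.

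Condition on $\xi$ and rotate $\xi/|\xi|$ to $\mathbf e$. This changes neither $\Psi$ nor the law of $Z$. Since $|\xi|$ has density $C_q\,t^{q-1}e^{-t^2/2}$ for a constant $C_q$,
$$P(h)=C_q\int_0^\infty t^{q-1}f(t,th)\,dt .$$
By Ball's theorem, $P(h)^{-1/q}$ is a norm of the vector $(1,h)$. It is therefore convex in $h$. $\square$

Call a subset of $\mathbb R^2$ a *chain* if it is totally ordered coordinatewise.

**Lemma A.2.** *Let $Y(u)=B(u)+\ell(u)N$, where $\ell$ is continuous and real-valued. Let $D\ge0$, and let $\Gamma\subset[0,1]\times[0,D]$ be a chain. For $s\in[0,1]$ put*
$$A_s=\{Y(u):u\le s\}\cup\{Y(u)-DN:u\ge s\}.$$
*Then*
$$\mathbb P\big(\Psi(\{Y(u)-\rho N:(u,\rho)\in\Gamma\})\le c\big)\ge\inf_{0\le s\le1}\mathbb P\big(\Psi(A_s)\le c\big).$$

*Proof.* The map $(u,\rho)\mapsto Y(u)-\rho N$ is continuous, and $\Gamma$ has a countable dense subset. The left side is thus a decreasing limit of the probabilities for finite subchains. It suffices to treat $\Gamma=\{(u_j,\rho_j):j\le n\}$, with both coordinates nondecreasing in $j$.

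Keep the $u_j$ fixed, and apply Lemma A.1 with $Z_j=B(u_j)$, $\xi=N$ and $h_j=\ell(u_j)-\rho_j$. The vector $(\rho_j)$ lies in the simplex $\{0\le\rho_1\le\cdots\le\rho_n\le D\}$, whose vertices are $(0,\ldots,0,D,\ldots,D)$. The probability is therefore at least its value at one of these vertices.

At the vertex with $j$ zeros, all $n$ points belong to $A_s$ with $s=u_j$, where $u_0=0$. Since $\Psi$ is monotone under inclusion, the claim follows. $\square$

**Lemma A.3.** *For $0\le a<1/2$ and $0\le s\le1$, let*
$$F(s)=\mathbb P\Big(\sup_{u\le s}|W(u)-aN|\le c,\ \ \sup_{u\ge s}|W(u)-(1-a)N|\le c\Big).$$
*Then $F(s)\ge\mathbb P(M_a\le c)$.*

*Proof.* For $s=1$ the second condition is $a|N|\le c$. It is implied by the first condition at $u=0$, so equality holds. The case $s=0$ follows by time reversal.

Let $0<s<1$, and put $t=1-s$, $\lambda=1/2-a$, $x=W(s)$ and $y=N-x$. For $d,m\in\mathbb R^q$ define
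$$G_t(d,m)=\mathbb P\Big(\sup_{0\le v\le1}\big|m+(v-\tfrac12)d+\sqrt t\,B(v)\big|\le c\Big).$$
This is the probability that a bridge of duration $t$ stays in the ball of radius $c$, when its increment is $d$ and the average of its endpoints is $m$. The function $G_t$ is log-concave in $m$. It is unchanged when one orthogonal map is applied to both $d$ and $m$. By time reversal, $G_t(-d,m)=G_t(d,m)$, and hence also $G_t(d,-m)=G_t(d,m)$.

Given $(x,y)$, the parts of $W$ on $[0,s]$ and $[s,1]$ are independent bridges. The relevant increments and endpoint averages are as follows.

| Process | Interval | Increment | Average of endpoints |
|---|---|---|---|
| $W-aN$ | $[0,s]$ | $x$ | $\lambda x-ay$ |
| $W-aN$ | $[s,1]$ | $y$ | $\lambda y+(1-a)x$ |
| $W-(1-a)N$ | $[s,1]$ | $y$ | $-(\lambda y-ax)$ |

Define
$$f(k)=\mathbb E\big[G_s(x,\lambda x-ay)\,G_t(y,\lambda y+kx)\big],\qquad k\in\mathbb R .$$
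Then $F(s)=f(-a)$ and $\mathbb P(M_a\le c)=f(1-a)$. We compare these two values in three steps.

*Step 1: $f(k)\ge\min\{f(-K),f(K)\}$ whenever $|k|\le K$.*

Restrict both bridges to finite grids. Each point of the two paths then has the form $Z_j+h_j\xi$ with $\xi=x/\sqrt s$. Here $Z_j$ depends only on $y$ and two independent standard bridges. On the first path $h_j$ does not depend on $k$, and on the second $h_j=k\sqrt s$. Thus $h$ is affine in $k$, and Lemma A.1 gives the inequality on the grids. Refining the grids gives it for $f$.

*Step 2: if $d'm\ge0$ and $K\ge0$, then for every duration $\tau>0$,*
$$G_\tau(d,\lambda d-Km)\ge G_\tau(d,\lambda d+Km).\tag{A.1}$$

For $d=0$ this is an equality. Let $d\ne0$ and $w\perp d$. Reflection in the hyperplane $d^\perp$, followed by time reversal, gives
$$G_\tau(d,\gamma d+w)=G_\tau(-d,-\gamma d+w)=G_\tau(d,-\gamma d+w).$$
So $\gamma\mapsto G_\tau(d,\gamma d+w)$ is even and log-concave, and is therefore nonincreasing in $|\gamma|$. It is also unchanged when $w$ is replaced by $-w$.

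Write $m=\beta d+w$, where $\beta\ge0$. Then (A.1) follows from $|\lambda-K\beta|\le\lambda+K\beta$.

*Step 3: $f(-K)\ge f(K)$ for $K\ge0$.*

On the event $\{x'y>0\}$ put
$$U_\pm=G_s(x,\lambda x\mp ay),\qquad V_\pm=G_t(y,\lambda y\mp Kx).$$
By (A.1), $U_+\ge U_-$ and $V_+\ge V_-$.

The pair $(x,-y)$ has the same law as $(x,y)$, and $x'y\ne0$ almost surely. Replacing $y$ by $-y$ interchanges $U_+$ with $U_-$. Because $G_t(-d,-m)=G_t(d,m)$, it also interchanges $V_+$ with $V_-$. Hence
$$f(-K)=\mathbb E[U_+V_++U_-V_-;\,x'y>0],\qquad f(K)=\mathbb E[U_+V_-+U_-V_+;\,x'y>0].$$
The difference is $\mathbb E[(U_+-U_-)(V_+-V_-);\,x'y>0]\ge0$.

Now take $K=1-a$. Since $a\le K$, Steps 1 and 3 give $f(-a)\ge f(1-a)$. $\square$

*Proof of Theorem 3.1.* Apply Lemma A.2 with the supremum norm and
$$Y=W-aN,\qquad D=1-2a,\qquad\Gamma=\{(\eta(r),r-a):a\le r\le1-a\}.$$
Together with Lemma A.3, this gives
$$\mathbb P\Big(\sup_{a\le r\le1-a}|B_\eta(r)|\le c\Big)\ge\mathbb P(M_a\le c)\quad\text{for all }c>0 .$$
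Since $g\ge g(a)$, the upper bound follows.

For sharpness, take $\eta_\varepsilon$ from (3.1) with $\varepsilon<1-2a$. As $r$ runs over $[a,a+\varepsilon]$, the value $\eta_\varepsilon(r)$ covers $[\varepsilon,1-\varepsilon]$. Continuity of $W$ and $g$ yields, for every path,
$$\liminf_{\varepsilon\downarrow0}\ \sup_{a\le r\le1-a}\frac{|B_{\eta_\varepsilon}(r)|}{g(r)}\ge\frac{M_a}{g(a)} .$$
Fatou's lemma completes the proof. $\square$

### A.2 Proof of Theorem 3.2

Let $\varphi_t$ be the $\mathcal N(0,tI_q)$ density. Let $K_t(\cdot,\cdot)$ be the transition density of Brownian motion killed on leaving the ball $\{|z|<c\}$.

**Lemma A.4.** *For $t,\tau>0$, let $H(y,z)=\int K_t(y,e)\varphi_\tau(z-e)\,de$. Then $H(0,z)\ge H(z,0)$ for all $|z|<c$.*

*Proof.* We may assume that $\rho=|z|>0$. Put $L=t+\tau$. Let $\sigma_1$ be the time that Brownian motion from $0$ takes to reach radius $\rho$. Let $\sigma_2$ be an independent copy of the time it takes to reach radius $c$ from radius $\rho$.

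Starting from $0$, the exit time $\sigma$ from the ball is distributed as $\sigma_1+\sigma_2$. The exit point from any centered ball is uniform on its boundary and independent of the exit time.

For $v>0$, let $\psi_v$ be the average of $\varphi_v(y-z)$ over $|y|=c$. Set $\psi_v=0$ for $v\le0$. By rotation invariance, $\psi_v$ is also the average of $\varphi_v(y-z')$ over $|z'|=\rho$, for any fixed $y$ with $|y|=c$.

The strong Markov property at the exit time gives
$$\varphi_L(z)-H(0,z)=\mathbb E_0\big[\varphi_{L-\sigma}(z-W(\sigma));\,\sigma\le t\big]=\mathbb E\big[\psi_{L-\sigma_1-\sigma_2};\,\sigma_1+\sigma_2\le t\big].\tag{A.2}$$
For the motion started at $z$ it gives
$$\varphi_L(z)-H(z,0)=\mathbb E_z\big[\varphi_{L-\sigma_2}(W(\sigma_2));\,\sigma_2\le t\big].$$

A path from $0$ to a point $y$ with $|y|=c$ must first reach radius $\rho$. The strong Markov property at that time gives $\varphi_v(y)=\mathbb E[\psi_{v-\sigma_1}]$. Consequently
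$$\varphi_L(z)-H(z,0)=\mathbb E\big[\psi_{L-\sigma_1-\sigma_2};\,\sigma_2\le t\big].\tag{A.3}$$
The event in (A.2) is contained in the event in (A.3), and $\psi\ge0$. This proves the lemma. $\square$

*Proof of Theorem 3.2.* Put $\theta=1-1/\kappa$, with $1/\infty=0$, and write $Y=Y_\kappa$. Then $Y(u)=B(u)+\theta uN$ and $Y(1)=\theta N$.

For $\eta\in\mathcal H_\kappa$, the function $\rho(r)=r-\eta(r)/\kappa$ is nondecreasing from $0$ to $\theta$. Moreover,
$$B_\eta(r)=Y(\eta(r))-\rho(r)N .$$
By Lemma A.2 with $D=\theta$, the upper bound in (3.2) will follow from
$$\mathbb P(\Psi(A_s)\le c)\ge\mathbb P(\Psi(Y)\le c),\qquad A_s=\{Y(u):u\le s\}\cup\{Y(u)-Y(1):u\ge s\}.\tag{A.4}$$

Given $Y(1)$, the process $Y$ is a Brownian bridge to that point. Its law therefore has density
$$\varphi_{\theta^2}(\omega(1))/\varphi_1(\omega(1))$$
with respect to Wiener measure. For $\theta<1$ this density equals $C\varphi_\tau(\omega(1))$, where $\tau=\theta^2/(1-\theta^2)$ and $C$ is a constant.

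*The diameter.* Form a new path from the increments of $Y$ on $[s,1]$, followed by those on $[0,s]$. This operation preserves Wiener measure and the endpoint, so it preserves the law of $Y$. The image of the new path is $A_s+Y(1)-Y(s)$. Since $0\in A_s$, (A.4) holds with equality.

*The supremum norm.* The case $\kappa=\infty$ is Theorem 3.1 with $a=0$ and $g=1$, so let $\theta<1$. For $s=1$, (A.4) is an equality. The same holds for $s=0$, by time reversal.

Let $0<s<1$ and $t=1-s$. Under Wiener measure, the path $\omega$ on $[0,s]$ and the path $v\mapsto\omega(1-v)-\omega(1)$ on $[0,t]$ are independent Wiener processes. If their endpoints are $z$ and $e$, then $\omega(1)=z-e$. Hence
$$\mathbb P(\Psi(A_s)<c)=C\iint K_s(0,z)K_t(0,e)\varphi_\tau(z-e)\,de\,dz=C\int K_s(0,z)H(0,z)\,dz .$$
By the Markov property,
$$\mathbb P(\|Y\|<c)=C\iint K_s(0,z)K_t(z,e)\varphi_\tau(e)\,de\,dz=C\int K_s(0,z)H(z,0)\,dz .$$
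Lemma A.4 and the continuity of the law of $\|Y\|$ give (A.4).

*Attainment.* Let $\kappa<\infty$ and $\eta(r)=\min\{\kappa r,1\}$. On $[0,1/\kappa]$ the process $B_\eta$ traces the path of $Y_\kappa$. It then moves along the segment from $Y_\kappa(1)$ to $0=Y_\kappa(0)$. This segment changes neither the supremum norm nor the diameter, so $\Psi(B_\eta)=\Psi(Y_\kappa)$. As $\kappa\to\infty$, $Y_\kappa\to W$ uniformly, which settles the case $\kappa=\infty$.

*The lower bound.* Let $r(u)=\min\{r:\eta(r)=u\}$. The image of $B_\eta$ contains all the points
$$B(u)+(u-r(u))N,\qquad 0\le u\le1 .$$
Condition on $N$ and apply Anderson's inequality on a finite set of values of $u$. Letting these sets increase to a dense set gives
$$\mathbb P(\Psi(B_\eta)\le c\mid N)\le\mathbb P(\Psi(B)\le c).$$
Taking expectations completes the proof. $\square$

### A.3 Proof of Corollary 3.1

On a finite grid, each of the $q$ events $\{\max_r|X_i(r)-rX_i(1)|\le c\}$ is a closed symmetric convex set. By Royen's inequality, the probability of their intersection is at least the product of their probabilities. Refine the grid and apply Theorem 3.2 to each factor. Independent coordinates with the extremal profiles of that theorem attain the bound, or approach it when $\kappa=\infty$. $\square$

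### A.4 Proof of Theorem 4.1

Let $U_T(r)=T^{-1/2}\sum_{t\le\lfloor Tr\rfloor}x_te_t$ and $Q_T(r)=T^{-1}\sum_{t\le\lfloor Tr\rfloor}x_tx_t'$. Under the null hypothesis,
$$T^{-1/2}\sum_{t\le\lfloor Tr\rfloor}z_t\hat e_t=RU_T(r)-RQ_T(r)Q_T(1)^{-1}U_T(1).$$
By Assumption 2.1, this equals $RU_T(r)-rRU_T(1)+o_{\mathbb P}(1)$ uniformly in $r$. We also have $\|W_T\|=O_{\mathbb P}(1)$ and $\hat\Omega^{-1/2}\Omega^{1/2}\overset{\mathbb P}{\to}I_q$. Assumption 2.2 therefore gives
$$\sup_r\big|S_T(r)-\{W_T(\eta_T(r))-rW_T(1)\}\big|\overset{\mathbb P}{\to}0 .\tag{A.5}$$

The functionals $LM_T^{1/2}$, $CS_T$ and $RS_T$ of $S_T$ are Lipschitz in the supremum norm. Condition on $\eta_T$ and apply Theorem 3.2. For $0<\delta<c$ we obtain
$$\mathbb P(\Psi(B)>c+\delta)-o(1)\le\mathbb P(\Psi(S_T)>c)\le\mathbb P(\Psi(Y_\kappa)>c-\delta)+o(1).$$
Letting $T\to\infty$ and then $\delta\downarrow0$ proves (ii). The same argument, using Theorem 3.1 with $g(r)=\sqrt{r(1-r)}$, proves (i).

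For (iii), let $x_t=z_t\sim\mathcal N(0,I_q)$ and $\varepsilon_t\sim\mathcal N(0,1)$ all be independent. Take $e_t=\sigma(t/T)\varepsilon_t$ and $\hat\Omega=T^{-1}\sum_tx_tx_t'\hat e_t^2$. Here $\sigma^2=\eta'$, and $\eta$ is a strictly increasing piecewise linear profile.

The law of large numbers, the Lindeberg functional central limit theorem and Skorokhod's representation give Assumptions 2.1–2.2 with $\eta_T=\eta$. By (A.5), the statistics converge in law to the corresponding functionals of $B_\eta$.

For (i), use the profiles (3.1). For (ii), use $(1-\varepsilon)\min\{\kappa r,1\}+\varepsilon r$, which belongs to $\mathcal H_\kappa$ and has one variance break. Let $\varepsilon\downarrow0$. If the class is $\mathcal H_\infty$, also let $\kappa\to\infty$. The portmanteau theorem and Fatou's lemma give the claim. $\square$

### A.5 Proof of Proposition 5.1

Write $\varphi=\varphi_1$. By the method of images, for $|y|,|y'|<c$,
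$$K_1(y,y')=\sum_{k\in\mathbb Z}\big[\varphi(y'-y+4kc)-\varphi(y'+y+(4k+2)c)\big].$$

(i) Given $N=n$, the process $W-aN$ is a bridge from $-an$ to $(1-a)n$. Hence
$$\mathbb P(M_a\le c)=\int_{-x}^xK_1(-an,(1-a)n)\,dn .$$
Put $\alpha_k=\bar\Phi(\{4k(1-a)+1\}x)$ and $\beta_k=\bar\Phi(\{4k(1-a)-1\}x)$. Integrating term by term gives
$$\mathbb P(M_a\le c)=1-2\alpha_0+2\sum_{k\ge1}(\beta_k-\alpha_k)-\frac{2}{1-2a}\sum_{k\ge0}(\alpha_k-\beta_{k+1}).$$
Thus $\mathbb P(M_a>c)=\{2+2/(1-2a)\}\sum_{k\ge0}(\alpha_k-\beta_{k+1})$, which is the stated formula.

(ii) A bridge from $0$ to $e\in(-c,c)$ stays in $(-c,c)$ with probability
$$K_1(0,e)/\varphi(e)=\sum_{k\in\mathbb Z}(-1)^k\exp(2kce-2k^2c^2).$$
Integrate this over $(-c,c)$ against the $\mathcal N(0,\theta^2)$ density of $Y_\kappa(1)$, and complete the square. $\square$
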